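\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{A short proof of the log abundance of moduli b-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{abstract}
We give a short proof of Hu's theorem that the moduli b-divisor of an lc-trivial fibration from a log canonical pair with real coefficients is b-nef and log abundant. The restriction of the moduli divisor to a stratum is identified on a single model, by the negativity lemma. No semi-stable reduction, base change or induction on strata is needed.
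\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed of characteristic zero.

\head{Log abundance of the moduli part.}
Let $f\colon X\to Y$ be a contraction of normal varieties and let $(X,B)$ be an lc pair with $K_X+B\sim_\R0/Y$. The canonical bundle formula
\[
K_X+B\sim_\R f^*(K_Y+B_Y+M_Y)
\]
makes $Y$ a generalised pair, whose nef part is the moduli b-divisor $\bM$. For rational $B$, Ambro \cite{Amb05} proved that $\bM$ is abundant when the generic fibre is klt, and Fujino and Gongyo \cite{FG} treated lc fibres. Hu allowed real coefficients and showed that abundance persists on the lc centres of the base. We reprove his result.

\begin{thm}[{=Corollary \ref{cor-main}, \cite[Theorem 1.2]{Hu}}]\label{intro-main}
In the above setting, assume that $Y$ is complete. Then $\bM$ is b-nef and log abundant with respect to the induced generalised pair.
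\end{thm}

Corollary \ref{cor-main} also contains the two other forms of the theorem given in \cite{Hu}: for good morphisms with disconnected fibres, and over a base. All three follow from a statement that does not mention lc centres.

\begin{thm}[=Theorem \ref{thm-total}]\label{intro-total}
Let $Y'$ be a model of $Y$ to which $\bM$ descends. Then the pull-back of $M_{Y'}$ to every normal projective variety mapping to $Y'$ is nef and abundant.
\end{thm}

\head{Restriction to a stratum.}
A subvariety is dominated by a stratum of a simple normal crossing divisor on a higher model. After a reduction to rational coefficients and one run of the minimal model program, we are in the situation of the next theorem. Applied to a minimal $S$, it reduces Theorem \ref{intro-total} to Ambro's theorem.

\begin{thm}[=Theorem \ref{thm-res}]\label{intro-res}
Assume that $X$ and $Y$ are projective, $B$ is rational, $(X,B)$ is dlt, $Y$ is smooth, and $\bM$ descends to $Y$. Assume that $B_Y$ is a reduced simple normal crossing divisor and that $f^{-1}(B_Y)\subset\lfloor B\rfloor$. Let $S$ be a stratum of $(X,B)$ mapping onto a stratum $T$ of $(Y,B_Y)$, with Stein factorisation $S\to W\to T$. Then the moduli b-divisor $\bN$ of $S\to W$ descends to $W$, and $N_W$ is $\Q$-linearly equivalent to the pull-back $L$ of $M_Y|_T$.
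\end{thm}

\head{Earlier proofs.}
Restriction formulas of this kind are due to Fujino and Gongyo \cite{FG} for $T=Y$, to Floris and Lazi\'c \cite[Proposition 4.4]{FL} for divisors $T$, and to Hu \cite[Theorem 1.5]{Hu} for strata. The proof in \cite{FG} uses semi-stable reduction in codimension one. The proof in \cite{Hu} is an induction on strata. It uses weak semi-stable reduction, dlt models of morphisms with disconnected fibres, and a theorem on extending finite covers. The argument closest to ours is that of \cite{FL}. It follows a chosen centre through a minimal model program, obtains the formula up to error terms, and removes these by a base change and a study of the ramification of $W\to T$.

For rational coefficients $\bM$ is now known to be b-semi-ample, by Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} and by Hu, Liu and Shen \cite{HLS}. With the reduction to rational coefficients this also implies Theorem \ref{intro-total}, but it requires much more Hodge theory. We use none of these results.

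\head{Sketch of proof of Theorem \ref{intro-res}.}
Let $\mu\colon W'\to W$ be a model on which $\bN$ is represented by a nef divisor, and put $F=\mu^*L-N_{W'}$. The hypothesis $f^{-1}(B_Y)\subset\lfloor B\rfloor$ gives $\mu_*F\ge0$. By the negativity lemma, $F$ is effective and its support is a union of fibres of $\mu$. So it suffices to find, over each closed point of $W$, \emph{one} divisor along which $F$ does not vanish. We complete $B_Y$ to a coordinate system at the image of that point and blow up the point on $T$. The easy direction of adjunction then provides the divisor.

This argument is the new part of the paper. The preparations are borrowed, although we prove them in full. The model with $f^{-1}(B_Y)\subset\lfloor B\rfloor$, and its use along $B_Y$, come from \cite{FG} and \cite{FL}. The polytope argument for real coefficients is a variant of that in \cite[Section 3.1]{Hu}; see also \cite[Theorem 5.1]{FH}. The fact that a nef part tends to descend near the lc centres of a log smooth pair has also been used for generalised dlt pairs; see \cite[Appendix]{Has}.

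\head{Contents of the paper.}
Section \ref{sec-prelim} fixes notation and states the results we quote. The only Hodge-theoretic ones are Theorems \ref{thm-descent} and \ref{thm-ambro}, both for rational coefficients. Section \ref{sec-proof} contains the proofs.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and definitions}

By the Lefschetz principle we may take the ground field to be $\mathbb C$. A \emph{model} of a variety is a normal variety with a proper birational morphism to it. A \emph{contraction} is a proper morphism $f\colon X\to Y$ with $f_*\mathcal O_X=\mathcal O_Y$. We write $a(E,X,B)$ for the log discrepancy, and snc for simple normal crossing.

\head{Fibrations.}
A \emph{fibration} $f\colon(X,B)\to Y$ is a contraction of normal varieties, together with a sub-pair $(X,B)$ that is sub-lc over the generic point of $Y$ and an $\R$-Cartier divisor $D$ with $K_X+B\sim_\R f^*D$. It is \emph{generically lc} if the horizontal part of $B$ is effective. It is \emph{rational} if $B$, $D$ and the equivalence are defined over $\Q$.

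Let $E$ be a prime divisor over $X$ whose centre does not dominate $Y$. Then $\ord_E$ restricts on $\mathbb C(Y)$ to $m_E\ord_P$, for a prime divisor $P$ over $Y$ and an integer $m_E\ge1$ \cite[Lemma 4.1]{BHJ}. We say that $E$ \emph{lies over} $P$, and put
\[
b_P=\min_{E\text{ over }P}\frac{a(E,X,B)}{m_E}.
\]
This is the lc threshold of the pull-back of $P$ over the generic point of $P$, so it can be computed on a log resolution. On a model $\phi\colon Y'\to Y$, the \emph{discriminant} and the trace of the \emph{moduli b-divisor} $\bM$ are
\[
B_{Y'}=\sum_{P\subset Y'}(1-b_P)P,\qquad M_{Y'}=\phi^*D-K_{Y'}-B_{Y'}.
\]
Both depend on $(X,B)$ only through its log discrepancies. Replacing $B$ and $D$ by $B+f^*G$ and $D+G$ lowers $b_P$ by $\ord_PG$, and so leaves $\bM$ unchanged.

We say that $\bM$ \emph{descends} to $Y'$ if $M_{Y'}$ is $\R$-Cartier and its pull-backs are the traces of $\bM$ on all higher models. For smooth $Y'$ this means that
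\begin{equation}\label{eq-descent}
b_P=a(P,Y',B_{Y'})\quad\text{for every prime divisor $P$ over $Y'$.}
\end{equation}

\begin{lem}[{cf.\ \cite[Theorem 3.1]{Amb04}}]\label{lem-inv}
Suppose that $Y$ is smooth and $\bM$ descends to $Y$. Let $G$ be a divisor on an open set $U\subset Y$ such that $(U,B_Y|_U+G)$ is sub-lc. Then $(X,B+f^*G)$ is sub-lc over $U$.
\end{lem}

\begin{proof}
Divisors dominating $Y$ have non-negative log discrepancy by assumption. If $E$ lies over $P$, with centre over $U$, then \eqref{eq-descent} gives
\[
a(E,X,B+f^*G)\ge m_E(b_P-\ord_PG)=m_E\,a(P,U,B_Y|_U+G)\ge0.\qedhere
\]
\end{proof}

\head{Strata.}
A \emph{stratum} of a dlt pair $(X,B)$ is $X$ itself or an irreducible component of an intersection of components of $\lfloor B\rfloor$. We use the following facts \cite[Theorems 4.16 and 4.19]{Kol13}. The strata other than $X$ are the lc centres, and an intersection of strata is a union of strata. A stratum $S$ is normal. The formula $K_S+B_S=(K_X+B)|_S$ defines a dlt pair, whose strata are the strata of $(X,B)$ contained in $S$.

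We also use the easy direction of adjunction. If $G\ge0$ is Cartier, $S\not\subset\Supp G$ and $(X,B+G)$ is lc, then $(S,B_S+G|_S)$ is lc.

\head{Resolutions.}
Let $f_0\colon(X_0,B_0)\to Y_0$ be a fibration of complete varieties. A \emph{resolution} of it is an induced morphism $f\colon(X,\Sigma)\to(Y,\Delta)$ between smooth projective models of $X_0$ and $Y_0$, with reduced snc divisors $\Sigma$ and $\Delta$, such that:
\begin{itemize}
\item $\Delta$ contains the support of the pull-back of $D$;
\item $\Sigma$ contains $f^{-1}(\Delta)$, the birational transform of $\Supp B_0$, and all divisors exceptional over $X_0$;
\item every stratum of $(X,\Sigma)$ is smooth over $Y\setminus\Delta$.
\end{itemize}
We write $K_X+B$ for the pull-back of $K_{X_0}+B_0$. Then $\Supp B\subset\Sigma$, the vertical components of $\Sigma$ lie in $f^{-1}(\Delta)$, and $\Supp B_Y\subset\Delta$.

To construct a resolution, start from any log smooth models. The last condition holds over a dense open set by generic smoothness. Now resolve the complement of this set, and then its preimage. In this way $Y$ can be made to dominate any given model, and $\Delta$ to contain the preimage of any given proper closed subset of that model.

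\subsection{Quoted results}

The first result goes back to Kawamata \cite{Kaw98}, Ambro \cite{Amb04} and Koll\'ar \cite{Kol07}. We quote it in the form of \cite[Theorem 4.1]{FH}. The rank condition required there holds because the horizontal components of $B$ with negative coefficient are exceptional over $X_0$.

\begin{thm}\label{thm-descent}
Let $(X,\Sigma)\to(Y,\Delta)$ be a resolution of a rational generically lc fibration. Then $\bM$ descends to $Y$, and $M_Y$ is nef.
\end{thm}

\begin{thm}[{\cite[Theorem 3.3]{Amb05}}]\label{thm-ambro}
Let $(X,B)\to Y$ be a rational fibration of projective varieties such that $(X,B)$ is a klt pair over the generic point of $Y$. Then $\bM$ descends to a projective model on which its trace is nef and abundant.
\end{thm}

Let $h\colon X\to Z$ be a projective contraction of normal varieties. A vertical divisor is \emph{very exceptional} over $Z$ if every prime divisor of $Z$ is the image of a prime divisor of $X$ outside its support.

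\begin{lem}[Negativity]\label{lem-neg}
Let $h$ be as above and let $F$ be an $\R$-Cartier divisor on $X$.
\begin{enumerate}
\item Suppose that $h$ is birational, $F$ is rational, $-F$ is $h$-nef and $h_*F\ge0$. Then $F\ge0$, and $\Supp F$ is a union of fibres of $h$ \cite[Lemma 3.39]{KM}.
\item Suppose that $F\ge0$ is very exceptional over $Z$. Suppose also that $F\cdot C\ge0$ for every $h$-contracted curve $C$ outside a countable union of closed subsets of codimension at least two in $X$. Then $F=0$ \cite[Lemma 3.3]{Bir}.
\end{enumerate}
\end{lem}

The last result is the minimal model program with scaling \cite[Corollary 1.4.2]{BCHM}. That corollary applies because $\Gamma+\lambda A$ below is $\Q$-linearly equivalent to a big klt boundary.

\begin{thm}\label{thm-mmp}
Let $X\to Y$ be a morphism of smooth projective varieties. Let $\Gamma$ be a rational snc boundary with $K_X+\Gamma$ pseudo-effective over $Y$, and let $A$ be a general sufficiently ample divisor. For each rational $\lambda\in(0,1)$, finitely many steps of a $(K_X+\Gamma)$-MMP over $Y$ with scaling of $A$ give a birational contraction $X\dashrightarrow X'$ with the following properties. The pair $(X',\Gamma')$ is projective and dlt, the map is $(K_X+\Gamma+\lambda A)$-non-positive, and $K_{X'}+\Gamma'+\lambda A'$ is semi-ample over $Y$.
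\end{thm}

In particular, the asymptotic fixed part of $K_X+\Gamma+\lambda A$ over $Y$ is a $\Q$-divisor that is contracted on $X'$. After subtracting it, the stable base locus over $Y$ has codimension at least two.

\subsection{Nef and abundant divisors}

An $\R$-Cartier divisor $L$ on a normal projective variety is \emph{abundant} if its invariant Iitaka dimension $\kappa_\iota(L)$ equals its numerical dimension $\kappa_\sigma(L)$. On a complete variety we test this on a projective model. Relative abundance means abundance on a very general fibre of the Stein factorisation.

A b-divisor is \emph{b-nef and log abundant} with respect to a generalised pair if, on a log resolution to which it descends, it is nef and abundant and remains so on every generalised lc centre. The relative notion is defined in the same way.

\begin{defn}
An $\R$-Cartier divisor on a variety $Y$ is \emph{totally abundant} if its pull-back to every normal projective variety mapping to $Y$ is nef and abundant.
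\end{defn}

\begin{lem}\label{lem-ab}
\leavevmode
\begin{enumerate}
\item Let $h$ be a surjective morphism of normal projective varieties. Then $L$ is nef and abundant if and only if $h^*L$ is.
\item Let $\gamma\colon Y'\to Y$ be proper and surjective. Then $L$ is totally abundant if and only if $\gamma^*L$ is.
\item A positive real combination of nef and abundant $\Q$-divisors is nef and abundant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Nefness, $\kappa_\iota$ and $\kappa_\sigma$ are invariant under such pull-backs; see \cite[Remark 2.8]{HH}.

(2) Given $V\to Y$ with $V$ normal and projective, some normal projective variety mapping to $V\times_YY'$ surjects onto $V$. Apply (1).

(3) Let $L=\sum\alpha_iL_i$. On a suitable model, $L_i\sim_\Q h_i^*H_i$ for contractions $h_i$ and nef and big divisors $H_i$ \cite[Proposition 2.1]{Kaw85}. Choose an ample divisor $A_i$ on the target of $h_i$, and put $A=\sum h_i^*A_i$. By Kodaira's lemma, for small $\epsilon>0$ both $L-\epsilon A$ and $A-\epsilon L$ are $\R$-linearly equivalent to effective divisors. As $A$ is semi-ample, $\kappa_\iota(L)=\kappa_\iota(A)=\kappa_\sigma(A)=\kappa_\sigma(L)$.
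\end{proof}

By (2), total abundance makes sense for an $\R$-b-Cartier b-divisor, and can be tested on any model to which it descends.

\section{Moduli b-divisors and their restrictions}\label{sec-proof}

\subsection{Reduction to rational coefficients}

\begin{lem}\label{lem-real}
Let $f_0\colon(X_0,B_0)\to Y_0$ be a generically lc fibration of complete varieties, and let $V$ be a closed subvariety of a model $Y_1$ of $Y_0$. There is a resolution $f\colon(X,\Sigma)\to(Y,\Delta)$ such that:
\begin{enumerate}
\item $Y$ dominates $Y_1$, and some stratum of $(Y,\Delta)$ maps onto $V$;
\item $\bM$ descends to $Y$;
\item $M_Y$ is a convex combination of the moduli divisors on $Y$ of finitely many rational generically lc fibrations, each having $f$ as a resolution.
\end{enumerate}
\end{lem}

\begin{proof}
Write
\begin{equation}\label{eq-linear}
K_{X_0}+\sum_k\theta_kG_k+\sum_jr_j\operatorname{div}(\varphi_j)=f_0^*\sum_ld_lD_l,
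\end{equation}
where $B_0=\sum\theta_kG_k$ is the decomposition into components, the $\varphi_j$ are rational functions, and $D=\sum d_lD_l$ with $D_l$ Cartier. Choose a resolution such that $Y$ dominates $Y_1$ and $\Delta$ contains the preimage of each $\Supp D_l$. If $V\ne Y_1$, require also that $Y$ dominate the blow-up of $V$ and that $\Delta$ contain the preimage of $V$. This preimage is then a divisor, which gives (1).

The solutions $t=(\theta,r,d)$ of \eqref{eq-linear} form a rational affine space containing the given point $t_0$. Each $t$ defines a sub-pair $(X_0,B_0(t))$. Its crepant pull-back $B(t)$ is supported in $\Sigma$, and its coefficients $\beta_E(t)$ are rational affine functions of $t$.

For each component $P$ of $\Delta$, consider the numbers $(1-\beta_E(t))/m_E$, where $E$ runs over the components of $f^*P$ mapping onto $P$. Choose $E_P$ giving the least of them at $t_0$. Let $\mathcal P$ be the rational polyhedron on which:
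\begin{itemize}
\item the horizontal coefficients of $B_0(t)$ are $\ge0$, and those of $B(t)$ are $\le1$;
\item for each $P$, the least of these numbers is still given by $E_P$.
\end{itemize}
Then $t_0\in\mathcal P$, and every $t\in\mathcal P$ defines a generically lc fibration resolved by $f$. Since $\Sigma$ is snc, $b_P(t)=(1-\beta_{E_P}(t))/m_{E_P}$. Hence $B_Y(t)$ and $M_Y(t)$ are affine functions on $\mathcal P$. Writing $t_0$ as a convex combination of rational points of $\mathcal P$ gives (3).

Finally, let $P$ be any prime divisor over $Y$. By Theorem \ref{thm-descent}, the identity $b_P(t)=a(P,Y,B_Y(t))$ holds at the rational points of $\mathcal P$, which are dense. Both sides are continuous on $\mathcal P$, since one log resolution computes $b_P(t)$ for all $t$. So the identity holds at $t_0$, which gives (2).
\end{proof}

\subsection{Prepared models}

\begin{defn}
A rational fibration $f\colon(X,B)\to Y$ of projective varieties is \emph{prepared} if:
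\begin{itemize}
\item $Y$ is smooth, $\bM$ descends to $Y$, and $B_Y$ is reduced and snc;
\item $(X,B)$ is a dlt pair, and $f^{-1}(B_Y)\subset\lfloor B\rfloor$.
\end{itemize}
\end{defn}

\begin{prop}[{cf.\ \cite{FG}, \cite{FL}}]\label{prop-prep}
Let $f\colon(X,\Sigma)\to(Y,\Delta)$ be a resolution of a rational generically lc fibration $(X_0,B_0)\to Y_0$. Then there is a prepared fibration $f'\colon(X',B')\to Y$ with discriminant $\Delta$ and with the same moduli b-divisor.
\end{prop}

\begin{proof}
Replace $B$ by $B+f^*(\Delta-B_Y)$, and $D$ accordingly. This does not change $\bM$, which descends to $Y$ by Theorem \ref{thm-descent}. Now $B_Y=\Delta$, and still $\Supp B\subset\Sigma$. By Lemma \ref{lem-inv}, the coefficients of $B$ are at most $1$.

Define a boundary $\Gamma$ by raising to $1$ the coefficients of $B$ along $f^{-1}(\Delta)$, and raising its other negative coefficients to $0$. Then
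\[
K_X+\Gamma\sim_\Q\Xi/Y,\qquad\text{where }\ \Xi:=\Gamma-B\ge0.
\]
The horizontal part of $\Xi$ is exceptional over $X_0$. The vertical part lies in $f^{-1}(\Delta)$, and it is very exceptional over $Y$. Indeed, for each component $P$ of $\Delta$ we have $b_P=0$, so some component of $\Sigma$ mapping onto $P$ has coefficient $1$ in $B$.

We show that an MMP contracts $\Xi$. Take $A$ as in Theorem \ref{thm-mmp}. For $n\ge2$ let $F_n$ be the asymptotic fixed part of $\Xi+\frac1nA$ over $Y$. Since $A$ is ample, $F_n\le F_{n+1}\le\Xi$. Put $F_\infty=\lim F_n$. The stable base locus of $\Xi+\frac1nA-F_n$ over $Y$ has codimension at least two. So the effective divisor $\Xi-F_\infty$ is non-negative on every $f$-contracted curve outside a countable union of such loci.

Apply Lemma \ref{lem-neg}(2) twice. Applied to $X\to X_0$ over a small dense open subset of $Y_0$, it shows that $\Xi-F_\infty$ is vertical. Applied to $f$, it then gives $\Xi=F_\infty$. Thus $\Supp F_n=\Supp\Xi$ for large $n$, and the model $X'$ given by Theorem \ref{thm-mmp} for $\lambda=1/n$ contracts $\Xi$.

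The push-forward $B'$ of $B$ therefore equals $\Gamma'$. So $(X',B')$ is dlt, and $f'^{-1}(\Delta)\subset\lfloor B'\rfloor$ because no divisor is extracted. An equation $K_X+B+r\operatorname{div}(\varphi)=f^*D$ pushes forward to the same equation on $X'$. Hence $(X,B)$ and $(X',B')$ have the same log discrepancies, and so the same discriminant and moduli b-divisor.
\end{proof}

\subsection{Restriction to a stratum}

\begin{thm}\label{thm-res}
Let $f\colon(X,B)\to Y$ be prepared, with discriminant $\Delta$, and let $T$ be a stratum of $(Y,\Delta)$.
\begin{enumerate}
\item Some stratum $S$ of $(X,B)$ maps onto $T$.
\item For any such $S$, let $S\xrightarrow{g}W\xrightarrow{\pi}T$ be the Stein factorisation. Then the moduli b-divisor $\bN$ of $g\colon(S,B_S)\to W$ descends to $W$, and $N_W\sim_\Q\pi^*(M_Y|_T)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is clear if $T=Y$. Otherwise $T$ is a connected component of an intersection of components $P_i$ of $\Delta$. Each $f^{-1}(P_i)$ is a union of components of $\lfloor B\rfloor$. So $f^{-1}(T)$ is a union of strata, and one of them maps onto $T$.

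(2) We may assume that $\dim T>0$. Put
\[
K_T+\Delta_T=(K_Y+\Delta)|_T,\qquad K_W+\Delta_W=\pi^*(K_T+\Delta_T),\qquad L=\pi^*(M_Y|_T).
\]
Then $K_S+B_S\sim_\Q g^*(K_W+\Delta_W+L)$, and we use this relation to define $\bN$. Write $c_R$ for the threshold of $g$ at a prime divisor $R$ over $W$.

By Theorem \ref{thm-descent}, $\bN$ descends to a smooth projective model $\mu\colon W'\to W$, and $N_{W'}$ is nef. Put $F=\mu^*L-N_{W'}$. By the definition of $\bN$,
\begin{equation}\label{eq-F}
\ord_RF=a(R,W,\Delta_W)-c_R\quad\text{for every prime divisor $R$ over $W$.}
\end{equation}
We must show that $F=0$. We use the ramification formula \cite[proof of Proposition 5.20]{KM}: if $\ord_R$ restricts to $e\ord_Q$ on $\mathbb C(T)$, and $G$ is a divisor on $T$, then
\begin{equation}\label{eq-ram}
a(R,W,\Delta_W+\pi^*G)=e\cdot a(Q,T,\Delta_T+G).
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{We have $\mu_*F\ge0$.}

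Let $R$ be a prime divisor on $W$, let $Q=\pi(R)$, and choose a prime divisor $E$ on $S$ with $g(E)=R$. Then $c_R\le a(E,S,B_S)\le1$, because $B_S$ is a boundary.

If $Q\not\subset\Delta_T$, then $a(R,W,\Delta_W)=e\ge1\ge c_R$ by \eqref{eq-ram}.

If $Q\subset\Delta_T$, then $a(R,W,\Delta_W)=0$, and $Q$ lies in a component $P$ of $\Delta$ not containing $T$. So $E$ lies in a component of $f^{-1}(P)$. This is a component of $\lfloor B\rfloor$ that does not contain $S$. Hence $E$ is a stratum, $a(E,S,B_S)=0$, and $c_R\le0$.

In both cases $\ord_RF\ge0$ by \eqref{eq-F}.

\medskip\noindent\textbf{Step 2.} \emph{Every closed point $w\in W$ is the centre of a prime divisor $R$ over $W$ with $\ord_RF\le0$.}

Let $y=\pi(w)$. On a neighbourhood $U$ of $y$ in $Y$, choose a reduced divisor $H$ such that $\Delta+H$ is reduced and snc, with $\dim Y$ components through $y$. Then $T\not\subset H$; put $H_T=H|_T$. By Lemma \ref{lem-inv}, the pair $(X,B+f^*H)$ is lc over $U$. By adjunction, so is $(S,B_S+g^*\pi^*H_T)$. Therefore
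\begin{equation}\label{eq-lower}
c_R\ge\ord_R(\pi^*H_T)\quad\text{for every $R$ with centre $w$.}
\end{equation}

Let $Q$ be the exceptional divisor of the blow-up of $y$ in $T$, or $Q=y$ if $T$ is a curve. Then $a(Q,T,\Delta_T+H_T)=0$. The normalisation $W_1$ of this blow-up in $\mathbb C(W)$ is a model of $W$. The preimage of $Q$ in $W_1$ is a divisor, and it is the disjoint union of the fibres of $W_1\to W$ over the points of $\pi^{-1}(y)$. Let $R$ be a component of the fibre over $w$. It dominates $Q$, so \eqref{eq-ram} gives $a(R,W,\Delta_W+\pi^*H_T)=0$. By \eqref{eq-lower},
\[
a(R,W,\Delta_W)=\ord_R(\pi^*H_T)\le c_R.
\]
Thus $\ord_RF\le0$.

\medskip\noindent\textbf{Step 3.} \emph{We have $F=0$.}

The divisor $-F=N_{W'}-\mu^*L$ is $\mu$-nef. By Step 1 and Lemma \ref{lem-neg}(1), $F$ is effective and its support is a union of fibres of $\mu$. If the support contained $\mu^{-1}(w)$, then $\ord_RF>0$ for every $R$ with centre $w$. This contradicts Step 2.
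\end{proof}

\subsection{Log abundance}

\begin{thm}\label{thm-total}
The moduli b-divisor of a generically lc fibration $f_0\colon(X_0,B_0)\to Y_0$ is $\R$-b-Cartier and totally abundant.
\end{thm}

\begin{proof}
We may assume that $Y_0$ is complete. Indeed, by Nagata's theorem $f_0$ extends to a contraction of normal complete varieties. After blowing up outside $Y_0$, the divisors $D_l$ in \eqref{eq-linear} extend to Cartier divisors. We extend $B_0$ so that \eqref{eq-linear} continues to hold. The result is a generically lc fibration whose moduli b-divisor restricts to $\bM$.

By Lemma \ref{lem-real}, $\bM$ descends to a projective model $Y_1$. Let $h\colon V'\to Y_1$ be a morphism from a normal projective variety. Apply Lemma \ref{lem-real} to $V=h(V')$. We obtain a resolution $(X,\Sigma)\to(Y,\Delta)$ and a stratum $T$ of $(Y,\Delta)$ mapping onto $V$. The normalisation of a suitable component of $V'\times_VT$ surjects onto both $V'$ and $T$. So by Lemma \ref{lem-ab}(1), it suffices to show that $M_Y|_T$ is nef and abundant.

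By Lemma \ref{lem-real}(3) and Lemma \ref{lem-ab}(3), we may assume that the fibration is rational. By Proposition \ref{prop-prep}, we may replace it by a prepared fibration $(X,B)\to Y$ with discriminant $\Delta$.

Let $S$ be minimal among the strata of $(X,B)$ mapping onto $T$; these exist by Theorem \ref{thm-res}(1). No smaller stratum dominates $T$, so $(S,B_S)$ is klt over the generic point of $W$. By Theorem \ref{thm-ambro}, $\bN$ is represented by a nef and abundant divisor. By Theorem \ref{thm-res}(2), that divisor is $\Q$-linearly equivalent to a pull-back of $M_Y|_T$. Hence $M_Y|_T$ is nef and abundant, by Lemma \ref{lem-ab}(1).
\end{proof}

Finally, let $f\colon X\to Y$ be any proper surjective morphism of normal varieties, and let $(X,B)$ be an lc pair with $K_X+B\sim_\R0/Y$. Let $X\to\widetilde Y\xrightarrow{\gamma}Y$ be the Stein factorisation, and let $\widetilde\bM$ be the moduli b-divisor of $(X,B)\to\widetilde Y$. Following \cite[Section 3.2]{Hu}, put $\bM=\gamma_*\widetilde\bM/\deg\gamma$. The morphism $f$ is called \emph{good} if $\widetilde\bM=\gamma^*\bM$ as $\R$-b-Cartier b-divisors. Contractions are good.

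\begin{cor}\label{cor-main}
Suppose that $f$ is good and that $Y$ is proper over a variety $Z$. Then $\bM$ is b-nef and log abundant over $Z$ with respect to the induced generalised pair.
\end{cor}

\begin{proof}
By Theorem \ref{thm-total} and Lemma \ref{lem-ab}(2), $\bM$ is totally abundant. Let $Y'$ be a log resolution to which $\bM$ descends. Testing on curves shows that $M_{Y'}$ is nef over $Z$. Let $T$ be $Y'$ or the normalisation of a generalised lc centre on $Y'$. A very general fibre of the Stein factorisation of $T\to Z$ is a normal complete variety mapping to $Y'$. So the pull-back of $M_{Y'}$ to it is abundant.
\end{proof}

Theorem \ref{intro-main} is the case where $f$ is a contraction and $Z$ is a point.

\end{document}
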